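# Derived equivalences with support: a proof by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Krishnamoorthy and Sane comparing complexes with terms in a Serre subcategory to complexes with homology in it. All three equivalences in their theorem follow from one dimension-shifting lemma. The proof uses only part of their "strong reducer" hypothesis and gives a necessary and sufficient condition. The applications to sheaves and graded modules then follow from the Artin–Rees lemma, without Koszul complexes, Tate resolutions or projective closures.

## 1. Statements and earlier work

Let $\mathscr C$ be an abelian category and $\mathscr L$ a Serre subcategory. Subcategories are full, contain $0$, and are closed under isomorphism. Complexes are bounded and graded homologically, so $M[n]$ is the object $M$ in degree $n$.

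Call $\mathscr E\subseteq\mathscr C$ *admissible* if it is closed under extensions and kernels of epimorphisms. Write $D^b(\mathscr E)$ for its bounded derived category, and $D^b_{\mathscr L}(\mathscr E)$ for the triangulated subcategory of complexes with homology in $\mathscr L$. Say that $\mathscr F$ *has enough $\mathscr E$-objects* if every object of $\mathscr F$ is a quotient of an object of $\mathscr E$.

A subcategory $\mathscr T$ is *thick* if, whenever it contains two terms of a short exact sequence, it contains the third. An admissible subcategory $\mathscr A$ is *resolving* if $\mathscr C$ has enough $\mathscr A$-objects. In [KS], both notions also require closure under summands, which we do not need.

Let $\mathscr A_d$ consist of the objects with an $\mathscr A$-resolution of length at most $d$, and put $\overline{\mathscr A}=\mathscr A_\infty=\bigcup_d\mathscr A_d$.

Following [KS, Definition 4.1], $\mathscr L$ has the *SR property* with respect to $\mathscr T$ if the following holds. Let $X$ be a non-exact complex with homology in $\mathscr L$ and lowest homology in degree $m$, and let $f\colon X_m\to Q$ with $Q\in\mathscr L$. Then there is a chain map $\alpha\colon T\to X$, where $T$ has terms in $\mathscr T$ and homology in $\mathscr L$, such that:

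1. $T$ starts in degree $m$;
2. the homology of $T$ is concentrated in degree $m$;
3. $H_m(\alpha)$ is an epimorphism;
4. $f\alpha_m$ factors through $H_mT$.

We use the following condition instead.

**Definition.** A subcategory $\mathscr E\subseteq\mathscr F\cap\mathscr L$ *covers* $\mathscr D=D^b_{\mathscr L}(\mathscr F)$ if every $X\in\mathscr D$ with $H_{<0}X=0$ receives a morphism $E\to X$ in $\mathscr D$, with $E\in\mathscr E$, that is an epimorphism on $H_0$. We call such a morphism a *cover* of $X$.

**Theorem A.** *Let $\mathscr T$ be thick. The functor $D^b(\mathscr T\cap\mathscr L)\to D^b_{\mathscr L}(\mathscr T)$ is an equivalence if and only if $\mathscr T\cap\mathscr L$ covers $D^b_{\mathscr L}(\mathscr T)$. This condition holds if $\mathscr L$ has the SR property with respect to $\mathscr T$.*

**Theorem B.** *Let $\mathscr A$ be resolving and $0\le g\le\infty$. Suppose that $\mathscr L$ has the SR property with respect to $\overline{\mathscr A}$, or merely that $\overline{\mathscr A}\cap\mathscr L$ covers $D^b_{\mathscr L}(\overline{\mathscr A})$. Suppose also that $\overline{\mathscr A}\cap\mathscr L$ has enough $(\mathscr A_g\cap\mathscr L)$-objects. Then the inclusions induce equivalences*
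$$
D^b(\mathscr A_g\cap\mathscr L)\xrightarrow{\ \sim\ }D^b(\overline{\mathscr A}\cap\mathscr L)\xrightarrow{\ \sim\ }D^b_{\mathscr L}(\overline{\mathscr A})\xleftarrow{\ \sim\ }D^b_{\mathscr L}(\mathscr A).\tag{$*$}
$$

### Earlier work

Under the SR property, Theorem B is the main theorem of Krishnamoorthy and Sane [KS, Theorems 1.2 and 6.6], and the equivalence in Theorem A is [KS, Theorem 4.4]. To my knowledge, theirs are the only earlier proofs in this generality. Cases with complete intersection supports are due to Hiranouchi–Mochizuki [HM], Sanders–Sane [SS] and Mandal [M1, M2]. Ganapathy–Sane [GS] treated ideals of eventually finite projective dimension.

The proof in [KS] of the middle equivalence lifts an arbitrary morphism between complexes. It uses a pullback of complexes, strong reducers, an induction through morphisms of triangles, and a final correction taken from [SS]. The outer equivalences are proved separately, using a theory of compatible resolutions, a double-complex spectral sequence and a criterion of Keller. For the geometric applications, SR is verified using projective closures, Koszul complexes and Tate resolutions.

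### What is new

The main observation is that **a cover of the fibre of a class $A\to B[n]$ gives an epimorphism that kills the class**. Ordinary dimension shifting then proves fullness and faithfulness together. No morphism between general complexes has to be lifted by hand, and conditions 1 and 4 of SR are never used. The same lemma gives the two outer equivalences.

Theorems A and B are proved in §§2–4 from the basic properties of derived categories alone. In §5 we bypass the verification of SR and obtain a criterion valid on every noetherian scheme. In §6 we recover the Čech–Tate theorem [KS, Theorem 1.1] in a few lines.

The tools themselves are classical:

- The effaceability argument goes back to Grothendieck. For its use as a test of full faithfulness, see [BBD, Remarque 3.1.17] and [LS, Lemma 2.17].
- Corollary 2 is known; see [K] and [HR].
- Lemma 3 is a version of Schanuel's lemma; compare [AB].
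- The induction for essential surjectivity is that of [SS, KS].
- Lemma 4 is a form of the Artin–Rees argument in [K, §1.15].

We prove each of these in the form needed.

## 2. The key lemma

We first record three elementary facts about an admissible subcategory $\mathscr E$.

**(F1)** *If $X$ is a complex over $\mathscr E$ with $H_{<0}X=0$, then $Z_0X\in\mathscr E$.*

This follows by induction from the exact sequences $0\to Z_iX\to X_i\to Z_{i-1}X\to0$ for $i\le0$. In particular, exact complexes have their cycles in $\mathscr E$, so $D^b(\mathscr E)$ is the homotopy category with the ordinary quasi-isomorphisms inverted. Moreover, $X$ may be replaced by its subcomplex $\cdots\to X_1\to Z_0X\to0$, and the maps $Z_0X\to X$ show that $\mathscr E$ covers $D^b(\mathscr E)$.

**(F2)** *For $A,B\in\mathscr E$, the group $\operatorname{Hom}_{D^b(\mathscr E)}(A,B[n])$ is zero for $n<0$ and is $\operatorname{Hom}_{\mathscr C}(A,B)$ for $n=0$.*

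In a roof $A\xleftarrow{\sim}X\to B[n]$, we may take $X$ in degrees $\ge0$ by (F1). The second map then vanishes if $n<0$, and factors through $H_0X=A$ if $n=0$. Distinct maps $A\to B$ remain distinct, as one sees by applying $H_0$.

**(F3)** *$\mathscr E$ generates $D^b(\mathscr E)$ as a triangulated category,* since a complex is built from its terms by cones.

**Lemma 1.** *Let $\mathscr E,\mathscr F$ be admissible, with $\mathscr E\subseteq\mathscr F\cap\mathscr L$. If $\mathscr E$ covers $\mathscr D=D^b_{\mathscr L}(\mathscr F)$, then $\iota\colon D^b(\mathscr E)\to\mathscr D$ is fully faithful.*

*Proof.* Fix $B\in\mathscr E$. For $A\in\mathscr E$, put
$$
U^n(A)=\operatorname{Hom}_{D^b(\mathscr E)}(A,B[n]),\qquad V^n(A)=\operatorname{Hom}_{\mathscr D}(A,B[n]).
$$
By (F3) and the five lemma in each variable, it suffices to show that every map $\iota\colon U^n(A)\to V^n(A)$ is bijective. For $n\le0$ this is (F2). Let $n\ge1$, and use induction on $n$.

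*Every $\xi\in V^n(A)$ is killed by an epimorphism $p\colon E\to A$ with $E\in\mathscr E$.* To see this, form a triangle
$$
B[n-1]\longrightarrow X\longrightarrow A\xrightarrow{\ \xi\ }B[n].
$$
The homology sequence shows that $H_{<0}X=0$ and that $H_0X\to A$ is an epimorphism. Choose a cover $E\to X$, and let $p$ be the composite $E\to X\to A$. Then $\xi p=0$, and by (F2) $p$ is an epimorphism of $\mathscr C$. The same argument applies to $U^n(A)$, because $\mathscr E$ covers $D^b(\mathscr E)$.

Any epimorphism $p\colon E\to A$ with $E\in\mathscr E$ has its kernel $K$ in $\mathscr E$. It gives a commutative diagram with exact rows:
$$
\begin{array}{ccccccc}
U^{n-1}(E)&\to&U^{n-1}(K)&\to&U^n(A)&\xrightarrow{p^*}&U^n(E)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
V^{n-1}(E)&\to&V^{n-1}(K)&\to&V^n(A)&\xrightarrow{p^*}&V^n(E).
\end{array}
$$
The first two vertical maps are bijective by induction. Hence $\iota$ maps the kernel of the upper $p^*$ bijectively onto the kernel of the lower one. Every element of $V^n(A)$ lies in such a kernel, so $\iota$ is surjective. Every element of $U^n(A)$ does too, so $\iota$ is injective. ∎

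**Corollary 2.** *Let $\mathscr E\subseteq\mathscr F$ be admissible. If $\mathscr F$ has enough $\mathscr E$-objects, then $D^b(\mathscr E)\to D^b(\mathscr F)$ is fully faithful. If every object of $\mathscr F$ has a finite $\mathscr E$-resolution, it is an equivalence.*

*Proof.* By (F1), there are covers $E\twoheadrightarrow Z_0X\to X$. So Lemma 1 applies with $\mathscr L=\mathscr C$. In the second case, the essential image is a triangulated subcategory containing $\mathscr F$, so it is everything by (F3). ∎

## 3. Proof of Theorem A

Put $\mathscr E=\mathscr T\cap\mathscr L$ and $\mathscr D=D^b_{\mathscr L}(\mathscr T)$. We use the following observation twice:

> (†) If $X\in\mathscr D$ has homology only in degree $0$, then $H_0X\in\mathscr E$ and $X\cong H_0X$ in $\mathscr D$.

Indeed, by (F1) we may take $X$ to be a finite $\mathscr T$-resolution of $H_0X$, and $\mathscr T$ is closed under cokernels of monomorphisms.

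Suppose that $\mathscr E$ covers $\mathscr D$. By Lemma 1, $D^b(\mathscr E)\to\mathscr D$ is fully faithful, so its essential image is triangulated. We show by induction on $w$ that it contains every $X$ with homology in degrees $0,\dots,w$. Up to shift, this accounts for all objects.

The case $w=0$ is (†). For $w>0$, the cone of a cover $E\to X$ has homology in degrees $1,\dots,w$. It lies in the image by induction, after a shift. Since $E$ lies in the image, so does $X$.

Conversely, if the functor is an equivalence, then $\mathscr E$ covers $\mathscr D$ because it covers $D^b(\mathscr E)$.

Finally, assume SR, and let $X\in\mathscr D$ have $H_{<0}X=0$. If $H_0X=0$, then $0\to X$ is a cover. Otherwise take $\alpha\colon T\to X$ from SR, with $f=0$. By condition 2 and (†), $T$ is isomorphic to an object of $\mathscr E$. By condition 3, $\alpha$ gives a cover. ∎

## 4. Proof of Theorem B

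**Lemma 3.** *Let $\mathscr A$ be resolving and $0\le d<\infty$. Then $\mathscr A_d$ is admissible, and for every exact sequence $0\to K\to M\to N\to0$ with $M\in\mathscr A_d$,*
$$
N\in\mathscr A_{d+1}\iff K\in\mathscr A_d.\tag{S}
$$
*Consequently $\overline{\mathscr A}$ is thick.*

*Proof.* Assume that $\mathscr A_d$ is admissible, as it is for $d=0$. We prove (S), and then that $\mathscr A_{d+1}$ is admissible.

Take any exact sequence $0\to K'\to A\to N\to0$ with $A\in\mathscr A$. The pullback $P=M\times_NA$ fits into exact sequences
$$
0\to K\to P\to A\to0,\qquad 0\to K'\to P\to M\to0.
$$
Thus $K\in\mathscr A_d\iff P\in\mathscr A_d\iff K'\in\mathscr A_d$. By definition, $N\in\mathscr A_{d+1}$ exactly when some such $K'$ lies in $\mathscr A_d$. This proves (S).

Now let $0\to N'\to N\to N''\to0$ be exact, with $N''\in\mathscr A_{d+1}$. Write $N=A/K$ and $N'=M/K$, where $K\subseteq M\subseteq A$ and $A\in\mathscr A$. Since $A/M=N''$, (S) gives $M\in\mathscr A_d$. Two more applications of (S) give
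$$
N'\in\mathscr A_{d+1}\iff K\in\mathscr A_d\iff N\in\mathscr A_{d+1}.
$$
So $\mathscr A_{d+1}$ is admissible.

The union $\overline{\mathscr A}$ is therefore admissible, and (S) shows that it is closed under cokernels of monomorphisms. ∎

We can now read off the three equivalences in $(*)$.

*The middle functor* is an equivalence by Theorem A, since $\overline{\mathscr A}$ is thick.

*The right functor.* Corollary 2 gives an equivalence $D^b(\mathscr A)\to D^b(\overline{\mathscr A})$. It preserves homology, so it restricts to an equivalence on complexes with homology in $\mathscr L$.

*The left functor.* We may assume $g<\infty$. Let $N\in\mathscr A_{d+1}\cap\mathscr L$ with $d\ge g$. Choose an epimorphism $M\to N$ with $M\in\mathscr A_g\cap\mathscr L$. By (S), its kernel lies in $\mathscr A_d\cap\mathscr L$. Repeating this gives a finite $(\mathscr A_g\cap\mathscr L)$-resolution of $N$, so Corollary 2 applies. ∎

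This completes the proof of the main theorem.

## 5. Coherent sheaves and graded modules

In this section, $\mathscr C$ is either the category of coherent sheaves on a noetherian scheme $Y$, or the category of finitely generated graded modules over a commutative noetherian $\mathbb Z$-graded ring $S$. Write $\mathcal O$ for $\mathcal O_Y$ or $S$. Ideals are coherent or homogeneous, respectively.

The Artin–Rees lemma says that, for an ideal $I$ and objects $Z\subseteq M$, there is an $h$ with $I^cM\cap Z\subseteq I^{c-h}Z$ for all $c\ge h$. For sheaves, apply the module statement on a finite affine cover.

**Lemma 4.** *If a power of $I$ kills the homology of a complex $X$, then $X$ has an exact subcomplex $N$ such that a power of $I$ kills $X/N$.*

*Proof.* By noetherianity, choose a maximal exact subcomplex $N$. Then $G=X/N$ has the same homology as $X$ and has no nonzero exact subcomplex.

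Suppose that a power of $I$ kills $G_{i+1}$, as holds for large $i$. Then a power of $I$ kills $Z_iG$, since it is an extension of $H_iG$ by a quotient of $G_{i+1}$. By Artin–Rees, $I^cG_i\cap Z_iG=0$ for large $c$. Thus $I^cG_i\xrightarrow{\sim}\partial(I^cG_i)$ is an exact subcomplex of $G$, which forces $I^cG_i=0$. Descending induction on $i$ finishes the proof. ∎

**Theorem C.** *Let $\mathscr L$ consist of the objects supported in a given subset of $Y$ or of $\operatorname{Spec}S$.*

*(a) If $\mathscr T$ is thick and resolving, and $\mathscr L$ has enough $(\mathscr T\cap\mathscr L)$-objects, then $D^b(\mathscr T\cap\mathscr L)\to D^b_{\mathscr L}(\mathscr T)$ is an equivalence.*

*(b) If $\mathscr A$ is resolving, $0\le g\le\infty$, and $\mathscr L$ has enough $(\mathscr A_g\cap\mathscr L)$-objects, then $(*)$ holds.*

*Proof.* By Theorems A and B, it suffices to construct covers, taking $\mathscr T=\overline{\mathscr A}$ in (b).

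Let $X\in D^b_{\mathscr L}(\mathscr T)$ have $H_{<0}X=0$. Lemma 4, with $I=\prod_i\operatorname{Ann}H_iX$, gives a quasi-isomorphism $X\to G$ where $G$ has terms in $\mathscr L$. Choose an epimorphism $E\to Z_0G$ with $E\in\mathscr T\cap\mathscr L$. Then
$$
E\longrightarrow G\xleftarrow{\ \sim\ }X
$$
defines a morphism $E\to X$ in $D^b(\mathscr C)$ that is an epimorphism on $H_0$. It comes from $D^b(\mathscr T)$ by Corollary 2, applied to $\mathscr T\subseteq\mathscr C$. ∎

**Corollary D.** *Let $\mathscr L$ consist of the objects killed by a power of an ideal $I$. Then $(*)$ holds in each of the following cases.*

*(a) $Y$ is quasi-projective over a noetherian ring, or we are in the graded case. The resolving subcategory $\mathscr A$ contains $\mathcal O$ and is closed under twists. Every power of $I$ contains an ideal $J$ with $\sqrt J=\sqrt I$ and $\mathcal O/J\in\mathscr A_g$.*

*(b) $Y$ is a noetherian scheme of prime characteristic $p$ on which every coherent sheaf is a quotient of a vector bundle. The category $\mathscr A$ consists of the vector bundles, and $\mathcal O/I\in\mathscr A_g$.*

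*Proof.* Let $L\in\mathscr L$. By Theorem C, it suffices to write $L$ as a quotient of an object of $\mathscr A_g\cap\mathscr L$.

(a) Choose such a $J$ with $JL=0$. Since $L$ is a quotient of a finite sum $\bigoplus_i\mathcal O(n_i)$, it is a quotient of $\bigoplus_i(\mathcal O/J)(n_i)\in\mathscr A_g\cap\mathscr L$.

(b) As in [KS], we use the theorem of Peskine–Szpiro [PS, I.1.7]: over a noetherian ring of characteristic $p$, base change along Frobenius takes a finite resolution by finitely generated projectives to a resolution. Applied locally, it shows that $\mathcal O/I^{[p^e]}\in\mathscr A_g$ for all $e$, where $I^{[p^e]}$ is the Frobenius power. Choose a vector bundle $P$ mapping onto $L$, and $e$ with $I^{[p^e]}L=0$. Then $L$ is a quotient of $P\otimes\mathcal O/I^{[p^e]}\in\mathscr A_g\cap\mathscr L$. ∎

In the terminology of [KS], the condition on $I$ in (a) holds when $V=V(I)$ has eventually finite $\mathscr A$-dimension and $g=g(V,\mathscr A)$. Indeed, $g(V,\mathscr A)$ is the infimum of $\limsup_t\dim_{\mathscr A}\mathcal O/J_t$ over filtrations $(J_t)$ equivalent to the $I$-adic one, and this infimum is attained when it is finite. When $g=\infty$, eventual finiteness itself supplies the ideals $J$. Thus (a) gives [KS, Theorem 8.14] and its graded counterpart.

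Part (b) contains [KS, Theorem 1.3], because a perfect ideal of grade $g$ has $\mathcal O/I\in\mathscr A_g$. It does not require $Y$ to be quasi-projective.

## 6. A by-product: Tate resolutions and the Čech complex

The derived equivalences no longer depend on the factorization theorem of [GS, Theorem 3.5] and [KS, Lemma 3.5]. Lemma 4 nevertheless gives a short proof of the latter, and hence of [KS, Theorem 1.1].

Let $I=(s_1,\dots,s_k)\subseteq S$ with each $s_i$ homogeneous. Let $K(n)\subseteq T(n)$ be the graded Koszul complex and the graded Tate resolution on $s_1^n,\dots,s_k^n$. The complex $T(n)$ may be unbounded. We need only that $T(n)_j=K(n)_j\oplus F_j$, where $F_j$ is graded free and is zero for $j\le1$.

**Proposition 5.** *For each $r\ge1$ there is a $u>r$ such that the standard map $\kappa\colon K(u)\to K(r)$ extends to a graded chain map $\varphi\colon T(u)\to K(r)$.*

*Proof.* By Lemma 4, $K(r)$ has an exact subcomplex $N\supseteq I^cK(r)$ with $c\ge1$. Put $u=r+c$. The map $\kappa$ multiplies $e_{i_1}\wedge\dots\wedge e_{i_j}$ by $(s_{i_1}\cdots s_{i_j})^c$, so it takes values in $N$ in positive degrees.

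Extend it degree by degree, keeping this property. For a homogeneous basis element $x\in F_j$, with $j\ge2$, the element $\varphi(\partial x)$ is a cycle of $N$. It therefore equals $\partial y$ for some $y\in N_j$ of the same internal degree. Set $\varphi(x)=y$. ∎

Iterating gives $n_1<n_2<\cdots$ and maps
$$
\cdots\to K(n_2)\subseteq T(n_2)\to K(n_1)\subseteq T(n_1),
$$
all equal to the identity in degree $0$. They therefore lift the natural surjections on $H_0$. For a graded module $M$, apply $\operatorname{Hom}_S(-,M)$ and compare the two cofinal subsystems:
$$
\varinjlim_t\operatorname{Hom}_S(T(n_t),M)\cong\varinjlim_n\operatorname{Hom}_S(K(n),M)\cong\check C^\bullet(s_1,\dots,s_k;M).
$$
The last isomorphism is the usual description of the Čech complex. This is [KS, Theorem 1.1].
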